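# Multistage stochastic integer programming by walking to the nearest hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cslovjecsek, Eisenbrand, Pilipczuk, Venzin and Weismantel showed that integer programs with bounded coefficients and bounded primal treedepth can be solved with a near-linear number of arithmetic operations, and in polylogarithmic parallel time. We give a short, self-contained proof, with better bounds. It rests on one observation: moving along a line to the nearest hyperplane of an arrangement at most doubles the distance to every hyperplane. The proof uses no Graver bases, no Steinitz or Klein lemma, no duality and no external linear programming algorithm.

## 1. Results

Consider the integer program

$$\min\{c^\top x : Ax=b,\ x\in\mathbb Z^m_{\ge0}\}.\tag{IP}$$

All data are integers. The matrix $A$ has $n$ rows, no zero column, and entries of absolute value at most $\Delta\ge1$. We identify columns with variables, write $\|\cdot\|$ for the maximum norm, and treat two cases.

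**(a)** $A$ has *depth at most $d$*. This means that the variables are the nodes of a rooted forest, every root-to-leaf path has at most $d$ nodes, and the support of each row lies on one such path. The least possible $d$ is the primal treedepth.

**(b)** $A$ is *$(r,s)$-stochastic*, where $r,s\ge1$. This means that at most $r$ variables are *global*, the others are partitioned into *blocks* of size at most $s$, and each row meets at most one block. Such a matrix has depth at most $d:=r+s$: hang a path for each block below a path of global variables.

Both properties survive deleting rows, deleting columns, and appending unit vectors as rows.

We use the model of [1], a CRCW PRAM with unit-cost arithmetic and rounding, with the decomposition of $A$ given. In running times, $\log n$ means $\max(2,\log_2 n)$.

**Theorem 1.** *With $n$ processors, one can find an optimal solution of (IP), or report that it is infeasible or unbounded, in time*

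$$\text{(a)}\quad 2^{(2\Delta)^{O(2^d)}}\log^{O(2^d)}n,\qquad\qquad \text{(b)}\quad 2^{r^{O(1)}(2s\Delta)^{O(s)}}\log^{O(r)}n .$$

The sequential time is $n$ times as large. In the sequential case (a) the forest need not be given, since it can be found in time $2^{O(d^2)}n$ [16].

**Theorem 2.** *If (IP) is feasible and $x$ is an optimal solution of its linear relaxation, then (IP) has an optimal solution $y$ with $\|x-y\|<\rho$, where*

$$\text{(a)}\quad \rho=2^{(2\Delta)^{O(2^d)}},\qquad\qquad \text{(b)}\quad \rho=2^{(s\Delta)^{s+1}}(2rs\Delta)^{O(rs)}.$$

### Previous work

Fixed-parameter tractability is implicit in Aschenbrenner and Hemmecke [2]. Koutecký, Levin and Onn [3] removed the dependence on bit length.

Theorems 1 and 2, with weaker bounds, are the main results of [1]. In case (a), the time there is $f(d,\Delta)\log^{O(2^d)}n$, with $f$ a tower of exponentials. In case (b), it is

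$$2^{((r+s)\Delta)^{O(r(r+s))}}\log^{O(rs)}n,$$

with proximity $2^{O(r(r+s)\Delta)^{r(r+s)}}$. The 2020 preprint of [1] has $2\Delta$ in place of $(r+s)\Delta$ in this running time. The published version corrects this, and the appendix shows why the correction is needed.

Klein and Reuter [5] reduced $f$ and $\rho$ to $2^{(d\Delta)^{O(d^{3t+1})}}$ for programs with $t\le d$ stages. A triply exponential dependence on $d$ is necessary under the Exponential Time Hypothesis (ETH) [6]. The more recent two-stage algorithms [8, 9, 10] allow large entries in the global columns and avoid the double exponential in $r$, but their running times depend on the bit length.

### What is new

The main contribution is the proof. The argument in [1] needs:

- a strengthening of Klein's lemma on multisets with equal sums [4], proved by intersecting cones;
- two earlier bounds on Graver bases and the proximity theorem of [12];
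- a composition theorem that combines these;
- the linear programming algorithm of [7], applied to the dual, with the primal solution recovered by complementary slackness.

Klein and Reuter extend Klein's lemma to all stages at once and otherwise follow this framework.

Here the first three items are replaced by Lemma 3, a few lines of geometry, together with Gaussian elimination. The fourth is replaced by a direct search on the primal variables. The only algorithmic tools we assume are that $N$ processors compute prefix sums of $N$ numbers in time $O(\log N)$ and sort them by comparisons in time $O(\log^2N)$ [15].

To my knowledge, Lemma 3 and its use for proximity are new. So are the bounds of Theorem 2, in particular the singly exponential dependence on $r$. Borrowed ideas are credited where they are used.

## 2. Proximity

Write $u\sqsubseteq v$ if each $u_i$ lies between $0$ and $v_i$, inclusive. This relation is transitive. Call a matrix $C$ *padded* if every unit vector is among its rows $C_i$. If $C$ has $m$ columns, a *vertex* of $(C,h)$ is a point that satisfies $m$ linearly independent equations of the system $Cx=h$. It need not satisfy the others.

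**Lemma 3 (doubling).** *Let $C$ be padded and of depth at most $d$. For all real vectors $x$ and $h$ there is a vertex $v$ of $(C,h)$ with*

$$Cv-h\sqsubseteq 2^d(Cx-h).$$

*Proof.* We use induction on $d$. For $d=0$ there are no variables. Different trees share no rows, so we may assume that the forest is one tree.

Freeze the root coordinate of $x$ and apply induction to the other $m-1$ columns. This gives a point $y$ that satisfies $m-1$ independent equations and has $Cy-h\sqsubseteq2^{d-1}(Cx-h)$. These equations define a line through $y$. Since $C$ is padded, some hyperplane of the system crosses this line in a single point. Let $v$ be such a crossing point nearest to $y$, looking in both directions. Then $v$ is a vertex.

Along the line, each residual $C_ix-h_i$ is either constant or vanishes at a point no nearer to $y$ than $v$ is. Hence $|C_i(v-y)|\le|C_iy-h_i|$ for all $i$. This says that $Cv-h\sqsubseteq2(Cy-h)$. ∎

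The next lemma contains all the arithmetic. It is close in spirit to the fractionality bounds of [11], and it clears denominators by a common multiple as in [1, 4]. Put

$$D=s!\,\Delta^s,\qquad H=(s+1)!\,\Delta^{s+1}.$$

These numbers bound the minors of order at most $s$ and $s+1$, respectively. In our two cases define

$$\text{(a)}\quad K=d!\,2^{(2\Delta)^{2^{d-1}}},\qquad\qquad\text{(b)}\quad K=D!\,(rH)^r,$$

and set $\rho=2^dK$. This agrees with Theorem 2, because $\log_2D!\le D\log_2D\le(s\Delta)^{s+1}$.

For the rest of this section, $C$ is an integer matrix of type (a) or (b) with entries bounded by $\Delta$.

**Lemma 4 (elimination).** *If $\ker C\ne\{0\}$, then $\ker C$ contains a nonzero integer vector of norm at most $K$.*

*Proof.* By Cramer's rule, at most $k$ dependent integer columns with entries bounded by $M\ge1$ have a nonzero integer dependency of norm at most $(k-1)!\,M^{k-1}$.

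We first describe one elimination step. Suppose the variables consist of a core $u$ and blocks of size at most $s$. Suppose also that each row meets at most one block, and that the rows meeting any one block involve at most $r$ core variables in total.

If the columns of some block are dependent, we have a kernel vector of norm at most $D$. Otherwise, for each block $y$, choose equations $Eu+By=0$ of the system with $B$ square and nonsingular. Substitute $y=-B^{-1}Eu$ into each equation $eu+gy=0$ meeting that block, and multiply by $\det B$. The new row is

$$\det B\cdot(e-gB^{-1}E).\tag{1}$$

By the Schur determinant formula, its entries are determinants of order at most $s+1$ formed from entries of $C$. They are therefore integers bounded by $H$. Let $C'$ consist of these rows and the rows meeting no block. Projection onto the core is a bijection from $\ker C$ to $\ker C'$.

We have $|\det B|\le D$. By Cramer's rule, $\det B\cdot B^{-1}E$ has integer entries bounded by $D$. So if $u\in\ker C'$ is an integer vector, then $D!\,u$ extends to an integer vector of $\ker C$ of norm at most $rD\cdot D!\,\|u\|$.

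*Case (b).* Take the global variables as the core. Then $C'$ has at most $r$ columns, and we get the bound $rD\cdot D!\,(r-1)!\,H^{r-1}\le K$.

*Case (a).* Let $\kappa(d,\Delta)$ be the best possible bound, so that $\kappa(1,\Delta)=1$. For $d>1$, take the leaves as blocks, with $s=1$, $r=d$, $D=\Delta$ and $H=2\Delta^2$. Each row (1) is supported on the ancestors of one leaf, so $C'$ has depth at most $d-1$. Since $\Delta\cdot\Delta!\le2^{\Delta^2}$, we obtain

$$\kappa(d,\Delta)\le d\,2^{\Delta^2}\,\kappa(d-1,2\Delta^2).$$

Induction gives $\kappa(d,\Delta)\le d!\,2^{(2\Delta)^{2^{d-1}}-\Delta}\le K$. ∎

**Lemma 5.** *If $C$ is padded and $x$ is a real vector with $\|x\|\ge\rho$, then there is a nonzero integer vector $z$ with $\|z\|\le K$ and $Cz\sqsubseteq Cx$.*

*Proof.* Freeze a coordinate $x_j$ with $|x_j|\ge2^dK$. Apply Lemma 3 to the other columns, with $h$ equal to $-x_j$ times column $j$. This gives $v$ with $v_j=x_j$ and $Cv\sqsubseteq2^dCx$, such that $m-1$ independent rows of $C$ vanish at $v$.

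The kernel of these rows is the line $\mathbb Rv$. By Lemma 4, it contains an integer vector $z=\lambda v$ with $\lambda>0$ and $\|z\|\le K$. Now $\lambda=|z_j|/|x_j|\le2^{-d}$, so $Cz\sqsubseteq Cx$. ∎

Proximity follows by the usual exchange argument [12, 13].

**Corollary 6.** *Let $C$ be padded, and let $F(x)=\sum_if_i(C_ix)$ with each $f_i:\mathbb R\to\mathbb R\cup\{\infty\}$ convex. Let $x$ be a real minimizer of $F$ with finite value. Then $F$ has an integer minimizer $y$ with $\|x-y\|<\rho$.*

*Proof.* Let $y$ be any integer point with $\|y-x\|\ge\rho$. Lemma 5 gives a nonzero integer vector $z$ with $Cz\sqsubseteq C(y-x)$. The numbers $C_i(x+z)$ and $C_i(y-z)$ lie between $C_ix$ and $C_iy$ and have the same sum as these two. By convexity,

$$F(x+z)+F(y-z)\le F(x)+F(y).$$

Since $x$ is a minimizer, $F(y-z)\le F(y)$.

The unit rows give $z\sqsubseteq y-x$, so replacing $y$ by $y-z$ lowers $\|y-x\|_1$ by at least $1$. Repeating this, we reach an integer point at distance less than $\rho$ from $x$ without increasing $F$. There are finitely many such points, and the best of them is an integer minimizer. ∎

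**Proof of Theorem 2.** Append the unit rows to $A$. Apply Corollary 6 to the function that equals $c^\top x$ when $Ax=b$ and $x\ge0$, and equals $\infty$ otherwise. ∎

## 3. The algorithm

We first remove the constraints by a standard penalty, so that no subproblem is ever infeasible or unbounded.

**Restricting to a box.** Let $U=\rho(\|b\|+1)$. Suppose $y$ is feasible for (IP) and $\|y\|\ge U$. Apply Lemma 5 to $y/(\|b\|+1)$ and to $A$ with the unit rows appended. We get a nonzero integer vector $z$ with $0\le z\le y$, $\|z\|\le\rho$ and $\|Az\|<1$. Hence $Az=0$, and $y-z$ is feasible. Repeating this leads to a feasible point in $[0,U]^m$.

The cost never increases in this process, unless some integer $z\in[0,\rho]^m$ has $Az=0$ and $c^\top z<0$. If such a $z$ exists, then (IP) is unbounded whenever it is feasible. Its existence is decided by the boxed problem with $b=0$, for which $U=\rho$. It therefore suffices to solve (IP) with the extra constraints $x_j\le U$.

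**Removing the constraints.** Let $W=2U\|c\|_1+1$ and

$$F(x)=W\|Ax-b\|_1+\sum_j\Big((W+c_j)\,|x_j|+(W-c_j)\,|x_j-U|\Big).$$

The coefficient of $W$ equals $mU$ at feasible points of the box, and is at least $mU+1$ at all other integer points. The remaining part, $\sum_jc_j(|x_j|-|x_j-U|)$, has absolute value at most $U\|c\|_1$ everywhere. On the box it equals $2c^\top x$ plus a constant. So an integer minimizer of $F$ either solves the boxed problem or shows that it is infeasible.

We are left with minimizing, over $\mathbb Z^m$, a function

$$F(x)=\sum_{i=1}^Nw_i\,|C_ix-h_i|,\qquad w_i>0,\tag{2}$$

where $C$ is padded, has the same type as $A$, and has $N\le(2d+1)n$ rows. Such a function is convex and coercive. We use one processor per row. Simulating this with $n$ processors costs a factor $O(d)$.

In case (b), we begin by sorting the equations of (IP) and removing repeated left-hand sides, which are either redundant or contradictory. Each block then meets at most $R=(2\Delta+1)^{r+s}+2s$ rows of $C$. This remains true when variables are fixed.

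**Lemma 7.** *A real minimizer of (2) can be found in time $\log^{O(2^d)}N$ in case (a), and in time $2^{\mathrm{poly}(r,s,\log\Delta)}\log^{O(r)}N$ in case (b).*

We prove this in Section 4.

**Proof of Theorem 1.** We branch as in [1]. Treat the trees of the forest in parallel. For one tree, compute a real minimizer $x$ by Lemma 7. By Corollary 6, some integer minimizer has its root coordinate at distance less than $\rho$ from that of $x$. Try these at most $2\rho$ integer values in turn. Each leaves a problem of the form (2) with smaller depth, which we solve recursively. Return the best result.

The total time is $O((2\rho)^d)$ times the bound of Lemma 7. Substituting the value of $\rho$ gives both claims. ∎

## 4. The relaxation: proof of Lemma 7

Both cases use binary search in the following form. Given $t_1<\dots<t_k$ and a convex function $\varphi$, we can find a $t_i$ of least value with $O(\log k)$ evaluations. Indeed, comparing $\varphi$ at two adjacent middle points discards half of the list.

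### Case (a)

We apply Megiddo's parametric search [14] to the root variable. The algorithm of [7] also rests on parametric search, there applied to Lagrange multipliers.

Call an algorithm *linear* if its memory is divided into *data* cells and *ordinary* cells, with $h$ stored in data cells and $C,w$ in ordinary cells, and if it uses data cells in only two ways:

- it writes into a data cell an affine combination of data cells, with coefficients taken from ordinary cells;
- it tests the sign of a data cell.

Thus $h$ influences control flow and memory addresses only through sign tests. By induction on $d$, we construct a linear algorithm that returns a minimizer of (2) and its value in time $T_d$.

For $d=0$, it adds up the numbers $w_i|h_i|$, so $T_0=O(\log N)$. For $d>0$, treat the trees in parallel and add their values to those of the zero rows. Consider one tree, with root column $a$. Let $\varphi(t)$ be the minimum of $F$ when the root variable equals $t$. This function is finite, convex and nonnegative. The algorithm $\mathcal A$ for depth $d-1$ computes it from the input $h-ta$ in $T=T_{d-1}$ steps.

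After round $k$ we will have $-\infty\le\alpha<\tau<\beta\le\infty$ with the following properties, where $\varphi(\pm\infty)=\infty$.

1. $\varphi(\tau)\le\varphi(\alpha)$ and $\varphi(\tau)\le\varphi(\beta)$.
2. On each of the open intervals $(\alpha,\tau)$ and $(\tau,\beta)$, the outcomes of the sign tests in the first $k$ steps of $\mathcal A$ do not depend on $t$.

For $k=0$, take $(\alpha,\tau,\beta)=(-\infty,0,\infty)$.

In round $k+1$, simulate the first $k$ steps of $\mathcal A$ on each of the two intervals, keeping $t$ as an indeterminate. Decide the sign tests at any interior point. Each data cell then holds an affine function $p+qt$, and step $k+1$ tests at most $N$ of these functions. List those roots $-p/q$ of the nonconstant tested functions that lie in the respective interval, and add $\tau$ to the list.

Sort the list, remove repetitions, and use binary search to find a point $\tau'$ in it of least $\varphi$-value. Let $\alpha'$ and $\beta'$ be its neighbours in the list extended by $\alpha$ and $\beta$. Property 1 holds for the new triple because $\tau'$ is best in a list that contains $\tau$. Property 2 holds because each new interval lies in an old one and contains no listed root.

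After $T$ rounds, $\varphi$ is affine on both intervals. On each of them it is nondecreasing as we move away from $\tau$. This follows from property 1 and continuity if the interval is bounded, and from $\varphi\ge0$ if it is not. By convexity, $\tau$ minimizes $\varphi$. One more run of $\mathcal A$, at $t=\tau$, supplies the other coordinates.

The new algorithm is again linear: it keeps the slopes $q$ in ordinary cells, and the numbers $p$, the roots and the values of $\varphi$ in data cells. Each round consists of two simulations, one sort and $O(\log N)$ runs of $\mathcal A$. Hence

$$T_d=O(T_{d-1}^2\log N),$$

which gives $T_d=\log^{O(2^d)}N$. ∎

### Case (b)

We use the following standard fact.

> **(V)** If a continuous coercive function on an affine space is concave on every closed cell of a finite hyperplane arrangement, then some minimizer is a vertex of the arrangement.

To see this, take a minimizer of largest Euclidean norm. If it were not a vertex, it would be the midpoint of a segment inside one closed cell. By concavity both endpoints would be minimizers, and one of them would have larger norm.

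Let $\varphi(u)$ be the minimum of $F$ when the global variables equal $u$. This function is convex and coercive. By (V), the cost of each block is minimized at

$$y=B^{-1}(h_B-Eu)$$

for one of at most $R^s$ choices of equations $Eu+By=h_B$ with $B$ nonsingular. So we can evaluate $\varphi(u)$, and find optimal block variables, by trying all choices in each block, with the blocks handled in parallel.

Substitute each choice into each residual of its block and multiply by $\det B$. As in (1), this gives an affine function $g^\top u-\theta$ with $g$ integral and $\|g\|\le H$. The residuals of rows meeting no block also have this form. Let $\mathcal H$ be the resulting family of at most $R^sN$ hyperplanes $g^\top u=\theta$ with $g\ne0$. Sort it by $g$ and then by $\theta$, and remove repetitions. On a closed cell of $\mathcal H$ none of these functions changes sign. There $\varphi$ is a sum of minima of affine functions, and hence concave.

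We minimize $\varphi$ over an affine subspace $L$ recursively, starting with the whole space. If $L$ is a point, evaluate $\varphi$. Otherwise, by (V), some minimizer on $L$ lies on a hyperplane of $\mathcal H$ for which $g^\top u$ is not constant on $L$. For each such normal $g$, the function

$$\theta\longmapsto\min\{\varphi(u):u\in L,\ g^\top u=\theta\}$$

is convex. Find its best listed offset $\theta$ by binary search, evaluating it by recursive calls in one dimension less. Return the best point found over all $g$.

There are at most $(2H+1)^r$ normals, so each call makes $O((2H+1)^r\log(R^sN))$ recursive calls. The recursion has depth at most $r$. The total time is therefore $2^{\mathrm{poly}(r,s,\log\Delta)}\log^{O(r)}N$. ∎

This completes the proof of Theorem 1.

## Appendix: the two-stage bound in the preprint of [1]

Nothing above depends on this appendix. The preprint states the parameter factor as $2^{(2\|A\|_\infty)^{O(r(r+s))}}$.

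If $\|A\|_\infty$ is read as the largest absolute row sum $\Lambda$, our proof gives this bound too. Minors of order $k$ are then at most $\Lambda^k$, so in case (b) we may take $D=\Lambda^s$ and $H=\Lambda^{s+1}$. The factor becomes $2^{r^{O(1)}(2\Lambda)^{O(s)}}$.

If $\|A\|_\infty$ is the largest entry, the bound contradicts ETH, unless an algorithm exploits unit-cost arithmetic on enormously long numbers.

**Proposition 8.** *Under ETH, feasibility of $(1,s)$-stochastic programs with $\Delta=2$ cannot be decided in $2^{2^{O(s)}}\cdot\mathrm{poly}(\text{input length})$ bit operations.*

*Proof.* We combine the familiar encoding by residues (compare [6]) with a Hadamard matrix. Take a 3-CNF formula with $\nu$ variables and $O(\nu^3)$ clauses, none of them a tautology. Let $p_1,\dots,p_\nu$ be the first $\nu$ primes. A global variable $t\ge0$ encodes an assignment through the conditions $t\bmod p_i\in\{0,1\}$. By the Chinese remainder theorem, each clause forbids one residue of $t$ modulo a product of at most three of these primes.

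Each of these conditions can be written, with its own block of nonnegative integer variables, as

$$t+a=qy_0+u,\qquad u+u'=e,$$

where $a,e\ge0$ and $q\le\nu^{O(1)}$ are constants. It remains to express $qy_0$ using small coefficients.

Let $k=2^\ell$ be the least power of two with $k^k>q$, so that $k=O(\log\nu/\log\log\nu)$. Let $M$ be a $k\times k$ matrix with entries $\pm1$ and $M^\top M=kI$. The equations

$$z=M(y_0,\dots,y_{k-1})^\top,\qquad(y_1,\dots,y_k)^\top=M^\top z$$

force $y_i=k^iy_0$. Write $q=\sum_{j<\ell}2^j\sum_{i<k}q_{ij}k^i$ with $q_{ij}\in\{0,1\}$. The equations

$$g_\ell=0,\qquad g_j=2g_{j+1}+\sum_iq_{ij}y_i\quad(0\le j<\ell)$$

then force $g_0=qy_0$. Finally, write $z$ as a difference of two nonnegative vectors.

Each block has $s=O(k)=o(\log\nu)$ variables, and the program has polynomial size. The assumed algorithm would therefore decide the formula in time $2^{\nu^{o(1)}}$. ∎
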